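\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tA}{\tilde A}
\newcommand{\tC}{\tilde C}
\newcommand{\tD}{\tilde D}
\newcommand{\tY}{\tilde Y}

\title[Connected sums over an arbitrary base]{Betti numbers and doublings for connected sums over an arbitrary Artinian base}
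\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The graded Betti numbers of a connected sum of Artinian Gorenstein algebras are known when the sum is taken over the ground field. We treat an arbitrary Artinian base $T$. If the summands have socle degree $d\ge 2\reg T+2$, we express the Betti numbers of the connected sum through those of the summands and of their fiber product. This range is optimal for every $d\ge3$. We obtain closed formulas for general summands in this range, and for two complete intersections over a complete intersection in all degrees. We also show that, over any base, a connected sum of doublings is a doubling. The converse holds under a sharp regularity bound and is false in general.
\end{abstract}

\maketitle

\section{Introduction}

Connected sums of Gorenstein rings were defined by Ananthnarayan, Avramov and Moore \cite{AAM}, on the model of the cohomology ring of a connected sum of manifolds. Iarrobino, McDaniel and Seceleanu developed the graded Artinian case in \cite{IMS}. One starts from standard graded Artinian Gorenstein (AG) $K$-algebras $A_1,\dots,A_r$ of socle degree $d$, each mapping onto an algebra $T$ of socle degree $k<d$. The connected sum $C=A_1\#_T\cdots\#_TA_r$ is a Gorenstein quotient of the fiber product $D=A_1\times_T\cdots\times_TA_r$.

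Much is known about the resolutions of these rings when $T=K$. Kleppe \cite[Theorem 3.33]{Kl} resolved the apolar algebra of a sum of two forms in disjoint variables, which is a connected sum over $K$. Geller \cite{G} resolved fiber products of local rings over the residue field, and over certain other bases defined by Tor-independent ideals; see also \cite{CGS}. Altafi, Di Gennaro, Galetto, Grate, Mir\'o-Roig, Nagel, Seceleanu and Watanabe \cite{ADG} found the graded Betti numbers of $D$ and $C$ for $T=K$ and any $r$. For a larger base the summands share variables, and $D$ and $C$ need not be generated in degree one.

\begin{question}\label{Q1}
What are the graded Betti numbers of $D$ and $C$ for an arbitrary base $T$?
\end{question}

Theorems \ref{thm:FP} and \ref{thm:CS} give exact formulas for all $T$, Gorenstein or not. Present $D$ as a quotient of a polynomial ring in $N$ variables whose degrees add up to $\sigma$. Our main result says that, if $d\ge 2k+2$, then
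\begin{equation}\label{eq:main}
\beta_{i,j}(C)=\beta_{i,j}(D)+\beta_{N-i,\,\sigma+d-j}(D)-\sum_{\ell=1}^r\beta_{i,j}(A_\ell).
\end{equation}
This applies, for instance, to the apolar algebra of $F-G$ whenever the forms $F$ and $G$ of degree $d$ have no nonzero common derivative of degree at least $\lfloor d/2\rfloor$. For general summands, \eqref{eq:main} becomes a closed formula in the Betti numbers of the $A_\ell$ and of $T$ (Corollary \ref{cor:closed}). The case $k=0$ is the one treated in \cite{ADG}.

For $d\le 2k+1$ there is a correction term. It can be nonzero for every such pair $(d,k)$ with $d\ge3$. When $k+2\le d\le 2k+1$, no formula in the Betti numbers of the $A_\ell$, $T$ and $D$ can exist (Theorem \ref{thm:sharp}). In this range the correction must therefore be computed from the maps. We do this in closed form for complete intersections (Theorem \ref{thm:CI}).

Extending work of Celikbas, Laxmi and Weyman \cite{CLW}, it is shown in \cite[Theorem 4.3]{ADG} that a connected sum of doublings over $K$ is a doubling. This suggests a second question.

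\begin{question}\label{Q2}
Is a connected sum over $T$ a doubling if and only if its summands are?
\end{question}

Doublings of the summands always give a doubling of the sum (Theorem \ref{thm:doubling}). We prove the converse for doublings of rings of regularity at most $d-k-2$, when $D$ is standard graded and $d\ge 2k+3$ (Theorem \ref{thm:converse}). For $T=K$ this leaves only regularity $d-1$, and there the converse is false (Theorem \ref{thm:counter}).

Section \ref{s:background} sets up the constructions, Section \ref{s:Betti} deals with Question \ref{Q1}, and Section \ref{s:doubling} with Question \ref{Q2}.

\section{Background}\label{s:background}

\subsection{Oriented AG algebras}
The field $K$ is arbitrary, except in Theorem \ref{thm:counter}. Graded algebras are finitely generated and equal to $K$ in degree zero. They are \emph{standard} if they are generated in degree one. We write $[M]_j$ for a graded component of $M$ and $M^\vee$ for its graded $K$-dual.

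An \emph{orientation} of an AG algebra $A$ of socle degree $d$ is a nonzero linear form $f\colon A\to K$ supported in degree $d$. The pairing $(a,b)\mapsto f(ab)$ is then nondegenerate. If a polynomial ring $Q$ maps onto $A$, the pullback of $f$ to $Q$ is a Macaulay dual generator $F$, and $A=Q/\Ann(F)$.

\subsection{Poincar\'e series}
Let $Q$ be a polynomial ring in $N$ variables of positive degrees $e_1,\dots,e_N$, with homogeneous maximal ideal $\fm$. Put $\sigma=\sum e_i$ and $\kappa=\prod(1+ts^{e_i})$. We abbreviate $\Tor^Q(M,K)$ to $\Tor(M)$. For a bigraded vector space $V$ we set $H_V=\sum\dim V_{i,j}\,t^is^j$, and we put $P_M=H_{\Tor(M)}=\sum\beta_{i,j}(M)t^is^j$. Given $d$, define
\[
G^*(t,s)=t^Ns^{\sigma+d}\,G(t^{-1},s^{-1}).
\]
Dualizing a minimal resolution shows that $P_{M^\vee(-d)}=P_M^*$ when $M$ has finite length. The symbol $\preceq$ denotes coefficientwise inequality.

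\begin{lemma}\label{lem:change}
Let $A$ be a standard graded quotient of $Q$ and $n=\dim [A]_1$. One can write $Q=R[u_1,\dots,u_{N-n}]$, where $R$ is generated by $n$ linear forms and maps onto $A$, and the $u_i$ are homogeneous and map to zero. For graded $A$-modules $M$ there is a natural isomorphism
\[
\Tor(M)\cong\Tor^R(M,K)\otimes_K\textstyle\bigwedge\langle u_1,\dots,u_{N-n}\rangle .
\]
In particular $P_M=\kappa\,(1+ts)^{-n}P^R_M$, where $P^R_M$ is the series over $R$.
\end{lemma}

\begin{proof}
Choose variables of $Q$ so that $n$ of them map to a basis of $[A]_1$, and let these generate $R$. From each other variable subtract a form in $R$ with the same image in $A$. The resulting $u_i$ act as zero on $M$, so the Koszul complex of $M$ is the tensor product of the Koszul complex over $R$ and an exterior algebra with zero differential.
\end{proof}

\subsection{Fiber product and connected sum}\label{ss:setup}
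The following data are fixed from now on. Let $r\ge2$ and $0\le k<d$. Let $(A_\ell,f_\ell)$, for $1\le\ell\le r$, be standard graded oriented AG algebras of socle degree $d$. Let $\pi_\ell\colon A_\ell\to T$ be graded surjections with kernels $I_\ell$, where $\reg T=k$. Put $Y=A_1\oplus\dots\oplus A_r$. The \emph{fiber product} $D\subseteq Y$ is defined by the exact sequence
\begin{equation}\label{eq:FP}
0\to D\to Y\to T^{r-1}\to0,\qquad (a_\ell)\mapsto(\pi_1a_1-\pi_\ell a_\ell)_{\ell\ge2}.
\end{equation}
The form $f=f_1-f_2-\dots-f_r$ gives a nondegenerate pairing $f(ab)$ on $Y$. Since $[T]_j=0$ for $j>k$, we have
\begin{equation}\label{eq:incl}
Y_{\ge k+1}\subseteq D\qquad\text{and hence}\qquad D^\perp\subseteq Y_{\ge d-k}.
\end{equation}

\begin{definition}
If $D^\perp\subseteq D$, the \emph{connected sum} is $C=D/D^\perp$.
\end{definition}

We assume $D^\perp\subseteq D$ whenever $C$ is mentioned. By \eqref{eq:incl} this is automatic for $d>2k$. The pairing on $C$ is nondegenerate, so $C$ is AG of socle degree $d$ and is oriented by $f$.

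This is the usual construction. Let $\iota_\ell\colon T^\vee(-d)\to A_\ell$ be the transpose of $\pi_\ell$. Transposing \eqref{eq:FP} gives
\[
D^\perp=\{(\iota_1(v_2+\dots+v_r),\iota_2v_2,\dots,\iota_rv_r)\mid v_\ell\in T^\vee(-d)\}.
\]
For $r=2$ we recover the definition of \cite{AAM}. If $T$ is Gorenstein with orientation $f_T$, then $\tau_\ell=\iota_\ell(f_T)$ is the \emph{Thom class} of $\pi_\ell$, a generator of $(0:I_\ell)$ of degree $d-k$. In that case $D^\perp$ is generated by the elements $(\tau_1,0,\dots,0,\tau_\ell,0,\dots,0)$, as in \cite{IMS,ADG}.

We fix a surjection $Q\to D$, and call it \emph{minimal} if its kernel lies in $\fm^2$. If $F_\ell$ is the pullback of $f_\ell$ to $Q$, then $C=Q/\Ann(F_1-F_2-\dots-F_r)$. By \eqref{eq:incl}, the algebra $D$ is generated in degrees at most $k+1$. So for $d\ge 2k+2$ a minimal presentation of $D$ is also a minimal presentation of $C$.

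\subsection{Doubling}
Let $\tA$ be a one-dimensional graded Cohen--Macaulay algebra, with canonical module $\omega=H^1_\fm(\tA)^\vee$. An AG algebra $A$ is a \emph{doubling of $\tA$} if there is an exact sequence $0\to\omega(-e)\to\tA\to A\to0$ for some $e$. Every $A$ is a doubling of $A[w]$. So when we say that a standard graded algebra \emph{is a doubling} without naming $\tA$, we require $\tA$ to be standard graded of the same embedding dimension.

Let $L=\tA[1/g]$, where $g$ is a homogeneous nonzerodivisor of positive degree. The components of $L$ are finite-dimensional, and $L/\tA=H^1_\fm(\tA)$. A \emph{residue form of degree $d$} is a linear form $\phi\colon L\to K$, supported in degree $d$, such that $\phi(ab)$ pairs $[L]_j$ and $[L]_{d-j}$ perfectly for all $j$. Part (a) of the next lemma is a version of the familiar description of canonical ideals of points; compare \cite{Boij,Kr}.

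\begin{lemma}\label{lem:residue}
\begin{enumerate}[(a)]
\item If $\phi$ is a residue form of degree $d$ with $\tA^\perp\subsetneq\tA$, then $\tA/\tA^\perp$ is a doubling of $\tA$, of socle degree $d$ and oriented by $\phi$. Every oriented doubling of $\tA$ arises in this way.
\item Let $\tA^\perp\subseteq\tA$ and let $\epsilon\in[L]_0$ be a nonzero idempotent. Then $\epsilon\tA$ is Cohen--Macaulay of dimension one, $\phi$ restricts to a residue form on $\epsilon L$, and inside $\epsilon L$ one has $(\epsilon\tA)^\perp=\tA^\perp\cap\epsilon L\subseteq\epsilon\tA$.
\item If $\tA$ is standard graded, then $\reg\tA\le\rho$ if and only if $[\tA^\perp]_j=0$ for all $j\le d-\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The pairing identifies $\tA^\perp$ with $(L/\tA)^\vee(-d)=\omega(-d)$. It induces a nondegenerate pairing on $\tA/\tA^\perp$, which vanishes above degree $d$. This proves the first claim.

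Conversely, let $\psi\colon\omega(-e)\to\tA$ define a doubling. Consider the exact sequence $0\to\omega\to L^\vee\to\tA^\vee\to0$. The element $g$ is invertible on $L^\vee$ and locally nilpotent on $\tA^\vee$, so $\omega[1/g]=L^\vee$. Hence $\psi$ localizes to an isomorphism $L^\vee(-e)\to L$. The preimage $\phi$ of $1$ is a residue form of degree $e$, and the image of $\psi$ is $\tA^\perp$. By the first claim $e$ is the socle degree. Rescaling $\phi$ gives any prescribed orientation.

(b) The element $\epsilon g$ is a nonzerodivisor on the quotient $\epsilon\tA$ of $\tA$, and inverting it gives $\epsilon L$. The decomposition $L=\epsilon L\oplus(1-\epsilon)L$ is orthogonal. For $b\in\epsilon L$ we have $\phi(b\epsilon a)=\phi(ba)$, which gives the equality. If moreover $b\in\tA$, then $b=\epsilon b\in\epsilon\tA$.

(c) Both conditions say that $[L/\tA]_j=0$ for $j\ge\rho$.
\end{proof}

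\section{Graded Betti numbers of the connected sum}\label{s:Betti}

\subsection{An arbitrary base}
As in \cite{Kl,ADG}, we use long exact sequences of Tor and Gorenstein duality. Let $U_\ell\subseteq\Tor(T)$ be the image of $\Tor(A_\ell)$, and put
\[
U=\bigcap_{\ell}U_\ell,\qquad
\Delta=(r-1)t^{-1}P_T-(1+t^{-1})\Bigl(\sum_\ell H_{U_\ell}-H_U\Bigr).
\]

\begin{theorem}\label{thm:FP}
The space $U$ is the image of $\Tor(D)$ in $\Tor(T)$, and
\[
P_D=\sum_\ell P_{A_\ell}+\Delta=\sum_\ell P_{I_\ell}-t^{-1}P_T+(1+t^{-1})H_U .
\]
\end{theorem}

\begin{proof}
For an exact sequence $0\to M'\to M\to M''\to0$, let $V$ be the image of $\Tor(M)$ in $\Tor(M'')$. The long exact sequence gives
\begin{equation}\label{eq:count}
P_{M'}=P_M+t^{-1}P_{M''}-(1+t^{-1})H_V .
\end{equation}
For the sequence \eqref{eq:FP}, the map on Tor factors as
\[
\Tor(Y)\twoheadrightarrow\bigoplus_\ell U_\ell\to\Tor(T)^{r-1},
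\]
and the kernel of the second arrow is the diagonal copy of $U$. This proves the claim about $U$ and shows that $H_V=\sum H_{U_\ell}-H_U$. The first formula follows. For the second, apply \eqref{eq:count} to $0\to I_\ell\to A_\ell\to T\to0$ and sum over $\ell$.
\end{proof}

To pass from $D$ to $C$ we compare truncations. The next lemma is what allows $Q$ to have variables of higher degree.

\begin{lemma}\label{lem:trunc}
Let $A$ be a standard graded quotient of $Q$. A class in $\Tor(A_{\ge b+1})$ that vanishes in $\Tor(A)$ already vanishes in $\Tor(A_{\ge b})$.
\end{lemma}

\begin{proof}
By the naturality in Lemma \ref{lem:change}, we may replace $Q$ by the standard graded ring $R$. A homogeneous class is then represented by a Koszul cycle in $\bigwedge^i[R]_1\otimes[A]_c$ with $c\ge b+1$. If this cycle bounds in the Koszul complex of $A$, it is the boundary of an element of $\bigwedge^{i+1}[R]_1\otimes[A]_{c-1}$, and $c-1\ge b$.
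\end{proof}

Define the \emph{defect space} $W\subseteq\Tor(D)$ to be the image of
\[
\ker\bigl(\Tor(D^\perp)\to\Tor(Y)\bigr)
\]
under the map $\Tor(D^\perp)\to\Tor(D)$.

\begin{theorem}\label{thm:CS}
For every connected sum,
\[
P_C=P_D+P_D^*-\sum_\ell P_{A_\ell}-(1+t)H_W=\sum_\ell P_{A_\ell}+\Delta+\Delta^*-(1+t)H_W .
\]
\begin{enumerate}[(a)]
\item If $d\ge2k+2$, then $W=0$, so \eqref{eq:main} holds.
\item If $Q$ is standard graded, then $W_{i,j}=0$ unless $d-k\le j-i\le k+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
View $C$ as a submodule of $Y/D^\perp$. The maps $a\mapsto(a,\bar a)$ and $(y,c)\mapsto\bar y-c$ give an exact sequence of $Q$-modules
\begin{equation}\label{eq:key}
0\to D\to Y\oplus C\to Y/D^\perp\to0,
\end{equation}
and the pairing identifies $Y/D^\perp$ with $D^\vee(-d)$. The inclusion of $Y$ in $Y\oplus C$ maps the sequence $0\to D^\perp\to Y\to Y/D^\perp\to0$ to \eqref{eq:key}, and is the identity on the last terms. So the connecting map of \eqref{eq:key} factors as
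\[
\Tor_{i+1}(Y/D^\perp)\to\Tor_i(D^\perp)\to\Tor_i(D).
\]
The image of the first arrow is the kernel of $\Tor_i(D^\perp)\to\Tor_i(Y)$. Hence the image of the connecting map is $W$, and
\[
P_Y+P_C=P_D+P_D^*-(1+t)H_W .
\]
The second expression follows from Theorem \ref{thm:FP} and $P_{A_\ell}^*=P_{A_\ell}$.

(a) By \eqref{eq:incl} we have $D^\perp\subseteq Y_{\ge k+2}\subseteq Y_{\ge k+1}\subseteq D\subseteq Y$. Apply Lemma \ref{lem:trunc} to each $A_\ell$. A class in $\Tor(D^\perp)$ that vanishes in $\Tor(Y)$ then vanishes in $\Tor(Y_{\ge k+1})$, and therefore in $\Tor(D)$.

(b) The space $W$ is a subquotient of $\Tor(D^\perp)$, so $j-i\ge d-k$. It also lies in the kernel of $\Tor_i(D)\to\Tor_i(Y)$. That kernel is a quotient of $\Tor_{i+1}(T)^{r-1}$, so $j\le i+1+k$.
\end{proof}

The space $W$ plays a role like that of the correction term in Wall's theorem on the non-additivity of the signature \cite{Wall}. We use nothing from that theory.

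\subsection{Closed formulas}
Let $R_\ell\to A_\ell$ and $R_0\to T$ be minimal presentations, in $n_\ell$ and $n_0$ variables. We call $\pi_\ell$ \emph{Tor-vanishing} if $\Tor_i^{R_\ell}(A_\ell,K)\to\Tor_i^{R_\ell}(T,K)$ is zero for all $i>0$. A condition of this kind gives minimality in Geller's construction \cite{G}. Put
\[
\Sigma=\sum_{\ell=1}^r\frac{\kappa\,P^{R_\ell}_{A_\ell}}{(1+ts)^{n_\ell}},\qquad
\Delta_0=\frac{(r-1)\,\kappa\,P^{R_0}_T}{t\,(1+ts)^{n_0}}-(1+t^{-1})\Bigl(\sum_{\ell=1}^r\frac{\kappa}{(1+ts)^{n_\ell}}-1\Bigr).
\]

\begin{corollary}\label{cor:closed}
Let $Q\to D$ be minimal.
\begin{enumerate}[(a)]
\item One has $P_D\preceq\Sigma+\Delta_0$ and $P_C\preceq\Sigma+\Delta_0+\Delta_0^*$. The first bound is attained if and only if every $\pi_\ell$ is Tor-vanishing. If $d\ge2k+2$, the same is true of the second.
\item If every $\pi_\ell$ is Tor-vanishing, the degrees of the variables of $Q$ are given by
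\[
\sum_i s^{e_i}=\Bigl(\sum_{\ell=1}^r n_\ell-(r-1)n_0\Bigr)s+(r-1)\sum_j\beta^{R_0}_{1,j}(T)s^j .
\]
\item If at least one $\pi_\ell$ is Tor-vanishing, then $H_U=1$.
\item If $A_\ell$ has no relation of degree at most $k+1$ over $R_\ell$, then $\pi_\ell$ is Tor-vanishing.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma \ref{lem:change} gives $\Sigma=\sum P_{A_\ell}$. Apply that lemma to the $A_\ell$-modules $A_\ell$, $T$ and $K$, and let $E_\ell=1\otimes\bigwedge\langle u\rangle\subseteq\Tor(T)$. Then $E_\ell\subseteq U_\ell$, with equality if and only if $\pi_\ell$ is Tor-vanishing. Moreover $H_{E_\ell}=\kappa(1+ts)^{-n_\ell}$, and $E_\ell$ injects into $\Tor(K)$.

Since the variables form a basis of $\fm_D/\fm_D^2$, reading the cycle condition modulo $\fm_D^2$ shows that every Koszul cycle of $D$ of positive homological degree has coefficients in $\fm_D$. Thus $\Tor_i(D)\to\Tor_i(K)$ is zero for $i>0$. By Theorem \ref{thm:FP}, the part of $U$ in positive homological degree maps to zero in $\Tor(K)$, so it meets $E_\ell$ trivially. Therefore
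\begin{equation}\label{eq:UE}
H_U-1\preceq H_{U_\ell}-H_{E_\ell}\qquad\text{for every }\ell .
\end{equation}
This proves (c).

Next, $\Delta_0-\Delta=(1+t^{-1})G$, where $G=\sum_\ell(H_{U_\ell}-H_{E_\ell})-(H_U-1)$. By \eqref{eq:UE}, for each $m$ we have $G\succeq\sum_{\ell\ne m}(H_{U_\ell}-H_{E_\ell})\succeq0$. As $r\ge2$, it follows from this and (c) that $G=0$ if and only if $U_\ell=E_\ell$ for all $\ell$. Theorems \ref{thm:FP} and \ref{thm:CS} now give (a). Part (b) is the statement that the coefficient of $t^0$ in $P_D=\Sigma+\Delta_0$ equals $1$.

In (d), for $i>0$ the module $\Tor_i^{R_\ell}(A_\ell,K)$ lives in degrees at least $i+k+1$, while $\Tor_i^{R_\ell}(T,K)$ lives in degrees at most $i+k$.
\end{proof}

A compressed AG algebra, such as the apolar algebra of a general form, has no relation of degree at most $d/2$. So for compressed summands and any $T$ with $d\ge2k+2$ we have
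\[
P_C=\Sigma+\Delta_0+\Delta_0^*,
\]
and by (b) the right side depends only on the Betti numbers of the $A_\ell$ and of $T$. For $T=K$ the hypothesis of (d) always holds, and we recover the Betti numbers found in \cite[Section 3]{ADG}.

\begin{example}
Let $A_1=A_2=K[z]/(z^5)$ and $T=K[z]/(z^2)$. The variables of $Q$ have degrees $1$ and $2$. We find $\Delta_0=ts^4-2ts^2-1$ and $P_C=1+ts^3+ts^4+t^2s^7$. This agrees with the presentation of this non-standard graded ring in \cite[Section 3]{AAM}.
\end{example}

\subsection{Complete intersections}
Let $r=2$, and suppose that $A=A_1=Q/\fa$, $B=A_2=Q/\fb$ and $T=Q/\ft$ are complete intersections. There is no restriction on $d$ and $k$. Each ideal is generated by $N$ forms, and $\ft=\fa+\fb$ because $Q$ maps onto $D$.

Let $M_A$ and $M_B$ be homogeneous matrices expressing the generators of $\fa$ and $\fb$ in terms of those of $\ft$. The determinant of $M_A$ generates $(\fa:\ft)/\fa$, and likewise for $B$ \cite[Section 2.3]{BH}. After rescaling generators we may assume that these determinants represent the Thom classes. Their difference then lies in $\ft$. Let $w$ be the class of $\det M_A-\det M_B$ in $V=\ft/\fm\ft$.

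Let $V_A,V_B\subseteq V$ be the images of $\fa,\fb$. Put $V_0=V_A\cap V_B$ and choose graded complements $V_A=V_0\oplus V_1$ and $V_B=V_0\oplus V_2$. Then $V=V_0\oplus V_1\oplus V_2$, and $V_1,V_2\neq0$ by Nakayama's lemma. Place $V$ in homological degree one. Let $h_i=H_{\bigwedge V_i}$, let $\lambda_i$ be the monomial of $h_i$ given by the top exterior power, and set $h_i^\circ=h_i-1-\lambda_i$ and $\theta=ts^{d-k}$.

\begin{theorem}\label{thm:CI}
In this situation the terms of Theorem \ref{thm:CS} are
\[
\Delta=t^{-1}h_0h_1h_2-(1+t^{-1})h_0(h_1+h_2-1)
\]
and
\[
tH_W=h_0\cdot\begin{cases}
0&\text{if }w=0,\\[2pt]
\frac{\theta}{1+\theta}\,h_1^\circ h_2^\circ&\text{if }0\ne w\in V_0,\\[2pt]
\frac{\theta}{1+\theta}\,h_1h_2^\circ&\text{if }w\in V_A\setminus V_B,\\[2pt]
\frac{\theta}{1+\theta}\,h_1^\circ h_2&\text{if }w\in V_B\setminus V_A,\\[2pt]
\frac{\theta}{1+\theta}\,h_1h_2-\theta-\lambda_1\lambda_2&\text{if }w\notin V_A\cup V_B.
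\end{cases}
\]
\end{theorem}

\begin{proof}
Let $\mathbb A,\mathbb B,\mathbb T$ be the Koszul resolutions of $A,B,T$. The exterior powers of $M_A$ and $M_B$ give chain maps $\alpha\colon\mathbb A\to\mathbb T$ and $\beta\colon\mathbb B\to\mathbb T$. Hence $\Tor(T)=\bigwedge V$, $U_1=\bigwedge V_A$, $U_2=\bigwedge V_B$ and $U=\bigwedge V_0$. This gives $\Delta$.

Identify the top exterior powers with $Q$. Define $\alpha'\colon\mathbb T(k-d)\to\mathbb A$ by $\alpha'(\xi)\wedge\eta=\xi\wedge\alpha(\eta)$, for $\xi$ and $\eta$ of complementary degrees. Then $\alpha\alpha'$ is multiplication by $\det M_A$. Since $\alpha$ is injective, $\alpha'$ is a chain map. Define $\beta'$ in the same way.

By \eqref{eq:FP}, the module $\Tor(D)$ is computed by the free complex
\[
\mathbb D_i=\mathbb A_i\oplus\mathbb B_i\oplus\mathbb T_{i+1},\qquad
\partial(a,b,\xi)=(\partial a,\ \partial b,\ \alpha a-\beta b-\partial\xi).
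\]
Choose a homogeneous $c\in\mathbb T_1$ with $\partial c=\det M_A-\det M_B$. Because $\partial(c\wedge\xi)=(\partial c)\xi-c\wedge\partial\xi$, the rule
\[
\xi\mapsto(\alpha'\xi,\ \beta'\xi,\ c\wedge\xi)
\]
is a chain map $\mathbb T(k-d)\to\mathbb D$. It lifts the inclusion of $D^\perp\cong T(k-d)$ in $D$.

Now reduce modulo $\fm$. The common kernel of $\alpha'$ and $\beta'$ becomes the orthogonal complement $Z$ of $U_1+U_2$ for the wedge pairing on $\bigwedge V$. So $tH_W$ is the series of the image of
\[
w\wedge-\ \colon\ Z\longrightarrow\textstyle\bigwedge V/(U_1+U_2).
\]
Choose bases of the $V_i$ and consider monomials $m_0m_1m_2$ with $m_i\in\bigwedge V_i$. A basis of $Z$ consists of those in which neither $m_1$ nor $m_2$ is the top monomial. A basis of the target consists of those with $m_1\ne1$ and $m_2\ne1$.

In the second, third and fourth cases we may take $w$ to be a basis vector of $V_0$, $V_1$ or $V_2$, respectively. Counting monomials gives the stated series.

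In the last case we may take $w=w_1+w_2$ with $w_i$ a basis vector of $V_i$. Split off the factor $\bigwedge V_0$. Let $m$ be a monomial in the remaining basis vectors of $V_1\oplus V_2$. The map respects the decomposition into the blocks $\langle m,w_1m,w_2m,w_1w_2m\rangle$. In such a block the image is spanned by $w\wedge m$ and $w_1w_2m$, with two exceptions. The first vector is zero in the target when $m=1$. The second is not in the image when $m$ is the product of all the remaining basis vectors. The monomials $m$ have series $\Pi=h_1h_2/(1+\theta)^2$. So the image has series $\theta(\Pi-1)+\theta^2\Pi-\lambda_1\lambda_2$, as claimed.
\end{proof}

\subsection{Sharpness}
First we show that the term $H_U$ cannot be eliminated, however large $d$ is.

\begin{example}
Let $d\ge4$, $Q=K[x,y,z]$, $\ft=(x,y,z^2)$ and $\fb=(x,y^d,z^2)$. Take either $\fa=(x^d,y,z^2)$ or $\fa=(x^2,y,z^d)$. The two algebras $A$ are isomorphic, but $V_0=\langle z^2\rangle$ in the first case and $V_0=0$ in the second. By Theorem \ref{thm:CI}, the total Betti numbers of $C$ are $(1,3,3,1)$ and $(1,5,5,1)$, respectively.
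\end{example}

\begin{theorem}\label{thm:sharp}
Let $d\ge3$ and $k<d\le2k+1$. Then \eqref{eq:main} fails for some connected sum with $r=2$, $T$ Gorenstein and $D$ standard graded. If $d\ge k+2$, there are two such sets of data for which $A_1$, $A_2$, $T$ and $D$ have the same graded Betti numbers but the connected sums do not.
\end{theorem}

\begin{proof}
Tensor all the algebras with $K[x_0]/(x_0^{m+1})$. This replaces $(d,k)$ by $(d+m,k+m)$ and multiplies each of $P_{A_\ell},P_T,P_D,P_D^*,P_C$ by $1+ts^{m+1}$. So it suffices to treat $d=2k+1$ with $k\ge1$, and $(d,k)=(3,2)$.

Let $d=2k+1$ and $\mu\in\{0,1\}$. In $Q=K[x,y,z]$ take
\[
\ft=(x^{k+1},y,z),\quad \fa=\bigl(x^{k+1},\,y(y-\mu x),\,z(z^k-x^k)\bigr),\quad \fb=(x^{2k+2},y,z).
\]
Orient $A$ and $B$ so that the Thom classes are $(y-\mu x)(z^k-x^k)$ and $x^{k+1}$. Then $V_A=\langle x^{k+1}\rangle$, $V_B=\langle y,z\rangle$ and $w=(\mu-1)x^{k+1}$. By Theorems \ref{thm:FP} and \ref{thm:CI}, the Betti numbers of $A$, $B$, $T$ and $D$ do not depend on $\mu$. However, $H_W=0$ for $\mu=1$ and $H_W=2ts^{k+2}$ for $\mu=0$.

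Let $(d,k)=(3,2)$. Take
\[
A=\frac{K[x,y,z]}{(y^2,z^2,x^2-yz)},\qquad T=\frac{A}{(0:x)}=\frac{A}{(xy,xz)},\qquad B=\frac{T[v]}{(v^2-xv)},
\]
with $v\mapsto0$ in $T$. Orient $A$ and $B$ so that the Thom classes are $x$ and $x-v$. These have the same image in $T$, so $C$ is defined. In $Q=K[x,y,z,v]$ put $\fc=(y^2,z^2,x^2-yz,v^2-xv)$. Then $A=Q/\fa$ and $B=Q/\fb$ with $\fa=\fc+(v)$ and $\fb=\fc+(xy,xz)$, and $D=Q/(\fa\cap\fb)$.

The ideals $\fa\cap\fb$ and $\fc$ agree in degrees at most $2$. The cubic $vxy$ lies in $\fa\cap\fb$. It does not lie in $\fc$, because $Q/\fc$ is a free $A$-module with basis $1,v$. Thus $\beta_{1,3}(D)>0$.

On the other hand, $C=D/(x-v)$ is a quotient of $Q/(\fc+(x-v))\cong A$ of socle degree $3$, so it equals this ring. Therefore $\beta_{1,3}$ vanishes for $A$, $B$ and $C$, and \eqref{eq:main} fails.
\end{proof}

\section{Connected sum as a doubling}\label{s:doubling}

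\subsection{A motivating example}
A connected sum can be a doubling in more than one way.

\begin{example}\label{ex:binary}
Let $d\ge2k+3$ and $Q=K[x,y]$. Take $A_1=Q/(y,x^{d+1})$, $A_2=Q/(x^{k+1},y^{d-k+1})$ and $T=Q/(y,x^{k+1})$, with Thom classes $x^{d-k}$ and $y^{d-k}$. Then
\[
C=Q/(x^{k+1}y,\ x^{d-k}+y^{d-k}).
\]
This is a doubling of $Q/(x^{k+1}y)=Q/(y)\times_TQ/(x^{k+1})$, and the summands are doublings of the two factors. It is also a doubling of $\tC=Q/(x^{d-k}+y^{d-k})$, which has regularity $d-k-1$. Since $x^{d-k}+y^{d-k}$ is nonzero in $D$, the map $\tC\to C$ does not factor through $D$. So this second doubling does not come from doublings of the summands.
\end{example}

\subsection{From the summands to the sum, and back}
The case $T=K$ of the next result is \cite[Theorem 4.3]{ADG}.

\begin{theorem}\label{thm:doubling}
If each $A_\ell$ is a doubling of $\tA_\ell$, then $C$ is a doubling of $\tD=\tA_1\times_T\cdots\times_T\tA_r$.
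\end{theorem}

\begin{proof}
By Lemma \ref{lem:residue}(a), the ring of fractions $L_\ell$ of $\tA_\ell$ carries a residue form $\phi_\ell$ that induces the restriction of $f$ to $A_\ell$. Put $\tY=\bigoplus\tA_\ell$, $L=\bigoplus L_\ell$ and $\phi=\sum\phi_\ell$. Then $\tY^\perp\subseteq\tY$ and $\tY/\tY^\perp=Y$.

The ring $\tD$ is the preimage of $D$ in $\tY$. It has finite colength in $\tY$, so it is a one-dimensional Cohen--Macaulay graded algebra with ring of fractions $L$. From $\tY^\perp\subseteq\tD\subseteq\tY$ we get $\tY^\perp\subseteq\tD^\perp\subseteq\tY$. Thus $\tD^\perp$ is the preimage of $D^\perp$. It follows that $\tD^\perp\subseteq\tD$ and $\tD/\tD^\perp=C$, and Lemma \ref{lem:residue}(a) applies.
\end{proof}

\begin{theorem}\label{thm:converse}
Assume that $D$ is standard graded and $d\ge2k+3$. The following are equivalent.
\begin{enumerate}[(i)]
\item $C$ is a doubling of a standard graded ring $\tC$ with $\reg\tC\le d-k-2$.
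\item Each $A_\ell$ is a doubling of a standard graded ring $\tA_\ell$ with $\reg\tA_\ell\le d-k-2$.
\end{enumerate}
Moreover, every $\tC$ as in (i) equals $\tA_1\times_T\cdots\times_T\tA_r$ for some $\tA_\ell$ as in (ii).
\end{theorem}

Example \ref{ex:binary} shows that, for every $k$, the last assertion fails in regularity $d-k-1$.

\begin{proof}
By Lemma \ref{lem:residue}(c), the regularity bound says that the canonical ideal $\tC^\perp$, respectively $\tA_\ell^\perp$, vanishes in degrees at most $k+2$.

Assume (ii), and use the notation of the previous proof. Both $\tY^\perp$ and $D^\perp$ vanish in degrees at most $k+2$, so $\tD^\perp$ does too. The ring $\tD$ agrees with $D$ in degrees at most $k+1$ and with $\tY$ in degrees at least $k+1$. Hence it is standard graded, and (i) holds.

Assume (i). Let $L$ be the ring of fractions of $\tC$, with a residue form $\phi$ inducing $f$. Take $Q\to D$ minimal. Since $[\tC]_1=[C]_1=[D]_1$, we can write $\tC=Q/J$. The ideal $J$ is generated in degrees at most $d-k-1$, and in those degrees $D$ and $C$ agree by \eqref{eq:incl}. So $\tC\to C$ factors through a surjection $\tC\to D$. Let $p_\ell\colon\tC\to A_\ell\subseteq Y$ be its components.

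Since $\phi$ is a residue form, there are $\epsilon_\ell\in[L]_0$ with $\phi(\epsilon_\ell a)=f(p_\ell(a))$ for all $a\in\tC$. The element $1-\sum\epsilon_\ell$ lies in $[\tC^\perp]_0=0$. The pairing on $A_\ell$ is nondegenerate, so for $a\in\tC$
\begin{equation}\label{eq:eps}
p_\ell(a)=0\iff\epsilon_\ell a\in\tC^\perp .
\end{equation}

We claim that the $\epsilon_\ell$ are orthogonal idempotents. We have $[\tC]_{k+1}=[D]_{k+1}=[Y]_{k+1}$. So each $a\in[\tC]_{k+1}$ is a sum $\sum a_\ell$ with $p_m(a_\ell)=0$ for $m\ne\ell$. By \eqref{eq:eps}, the product $\epsilon_ma_\ell$ lies in $[\tC^\perp]_{k+1}=0$ for $m\neq\ell$. Hence $\epsilon_m\epsilon_{m'}a=0$ whenever $m\ne m'$. As $[\tC]_{k+1}$ generates the unit ideal of $L$, we get $\epsilon_m\epsilon_{m'}=0$. Together with $\sum\epsilon_\ell=1$, this proves the claim.

Put $\tA_\ell=\epsilon_\ell\tC$, a nonzero standard graded ring. By Lemma \ref{lem:residue}(b) we have $\tA_\ell^\perp=\tC^\perp\cap\epsilon_\ell L\subseteq\tA_\ell$, and by \eqref{eq:eps} the quotient $\tA_\ell/\tA_\ell^\perp$ is $A_\ell$. As $\tA_\ell^\perp\subseteq\tC^\perp$, we obtain (ii).

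Finally, the subring $\tC$ of $\bigoplus\tA_\ell$ contains the kernel $\bigoplus\tA_\ell^\perp$ of the map to $Y$, and its image in $Y$ is $D$. So $\tC$ is the preimage of $D$, which is the fiber product of the $\tA_\ell$ over $T$.
\end{proof}

\subsection{Failure of the converse}
Let $T=K$ and $d\ge3$. If $C$ is a doubling of a standard graded ring $\tC$ of the same embedding dimension, then $\reg\tC\le d-1$ by Lemma \ref{lem:residue}(c). So Theorem \ref{thm:converse} omits only the value $d-1$. The ideal of $C$ has a minimal generator of degree $d$ (see \cite{BBKT}), and in regularity $d-1$ this generator can already be a relation of $\tC$. A summand can then fail to be a doubling.

\begin{theorem}\label{thm:counter}
Let $K$ be algebraically closed of characteristic zero and let $d=2m\ge10$. Let $R=K[x_1,x_2,x_3]$ and $A=R/\Ann(F)$ for a general form $F$ of degree $d$. Then $A$ is not a doubling, but $A\#_KK[w]/(w^{d+1})$ is a doubling.
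\end{theorem}

\begin{proof}
A general $F$ is annihilated by no nonzero form of degree at most $m$ \cite{IK}.

The first claim follows from a standard parameter count for apolar schemes; compare \cite{IK}. Suppose $A$ is a doubling of $\tA=R/J$, with ring of fractions $L$. Then $[J]_m=0$ and $[\tA^\perp]_m=0$, so $[L]_m=[\tA]_m=[R]_m$. Thus $J$ is the saturated ideal of a subscheme of $\mathbb P^2$ of length $\nu=\binom{m+2}{2}$, and $F$ lies in the $\nu$-dimensional space dual to $[R/J]_d$. The Hilbert scheme of $\nu$ points in $\mathbb P^2$ has dimension $2\nu$ \cite{Fo}. So such forms $F$ lie in a set of dimension at most $3\nu$. For $m\ge5$ this is smaller than $\binom{2m+2}{2}=\dim[R]_d$.

For the second claim we first lift $A$ to a reduced set of points. By the symmetry of its resolution, $\Ann(F)$ is generated in degree $m+1$ and has linear first syzygies. We use the Buchsbaum--Eisenbud theorem \cite{BE}: the Gorenstein ideals of height three are exactly the ideals of height three generated by the submaximal Pfaffians of an alternating matrix of odd size, and no proper ideal of such Pfaffians has larger height. It shows that $\Ann(F)$ is the Pfaffian ideal of an alternating matrix $M$ of linear forms, of size $2m+3$.

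Let $M_0$ be a general constant alternating matrix of the same size. Let $S$ be the quotient of $Q=R[w]$ by the submaximal Pfaffians of $M+wM_0$. Since $S/wS=A$ is Artinian, $S$ is Gorenstein of dimension one and $w$ is a nonzerodivisor on it.

The scheme $\Proj S$ lies in the chart $w=1$. It is the preimage of the Pfaffian locus under the map $x\mapsto M(x)+M_0$. That locus is smooth of codimension three along the matrices of rank $2m$, and the matrices of lower rank have codimension ten. Translations act transitively on alternating matrices. By Kleiman's theorem \cite{Kle}, a general translate of a morphism from a smooth variety is transverse to any given smooth subvariety. Hence $\Proj S$ is reduced.

After substitutions $x_i\mapsto x_i-c_iw$, which do not change $S/wS$, we may assume that $(0:0:0:1)\in\Proj S$. Then
\[
L=S[1/w]=\epsilon L\times K[w,w^{-1}]
\]
for a nonzero idempotent $\epsilon$, and the $x_i$ map to zero in the second factor.

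Since $S$ is Gorenstein, $A=S/wS$ is a doubling of $S$. Let $\phi$ be a residue form on $L$ whose pullback to $Q$ is $F$. The component of $\phi$ on the second factor is nondegenerate, so it pulls back to $cX_0^d$ with $c\ne0$, where $X_0$ is dual to $w$. Therefore the restriction of $\phi$ to $\epsilon L$ pulls back to $F-cX_0^d$. By Lemma \ref{lem:residue}, the algebra
\[
Q/\Ann(F-cX_0^d)=A\#_KK[w]/(w^{d+1})
\]
is a doubling of $\epsilon S$. Both rings are standard graded of embedding dimension four. Rescaling $w$ accounts for every choice of orientations.
\end{proof}

\end{document}
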